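\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\HFKhat}{\widehat{\mathit{HFK}}}

\title{Localization and the Maslov grading of doubly periodic knots}
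\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle a conjecture of Boyle comparing the Maslov gradings in the knot Floer homologies of a doubly periodic knot and its quotient. We prove a Maslov-filtered rank inequality whose only error term is half the difference between the wrapping number and the linking number with the axis. It implies the conjecture for closed braids. Two-bridge examples show that the error term is optimal and that the conjecture is false in general.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
A knot $K\subset S^3$ is \emph{doubly periodic} if it is invariant under a rotation $\tau$ of order two whose axis misses $K$. Its image $\Kb$ in $S^3/\tau\cong S^3$ is the \emph{quotient knot}. The linking number $\lambda$ of $\Kb$ with the image of the axis is odd, and we orient the axis so that $\lambda>0$. The \emph{wrapping number} $w$ is the least number of points in which $\Kb$ transversely meets a disk bounded by the image of the axis. A disk realizing $w$ has
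\[w_-=\frac{w-\lambda}{2}\]
negative intersection points.

We work over $\F=\Z/2\Z$. Write $h_i(K,a)$ for the dimension of $\HFKhat(K)$ in Maslov grading $i$ and Alexander grading $a$, and set $\ta=2a+\frac{\lambda-1}{2}$. From a spectral sequence of Hendricks--Lipshitz--Sarkar, Boyle \cite[Theorem 1]{Boyle} deduced that
\begin{equation}\label{ungraded}
\sum_j\big(h_j(K,\ta)+h_j(K,\ta+1)\big)\ge\sum_i h_i(\Kb,a).
\end{equation}
By analogy with Floyd's refinement of the Smith inequality \cite{Floyd}, he proposed that \eqref{ungraded} can be filtered by the Maslov grading.

\begin{conjecture}[{\cite[Conjecture 1]{Boyle}}]\label{conj}
For every doubly periodic knot $K$ and all $a,q\in\Z$,
\begin{align*}
\sum_{j\ge q}\big(h_j(K,\ta)+h_j(K,\ta+1)\big)&\ge\sum_{2i\ge q+1}h_i(\Kb,a),\\
\sum_{j\le q}\big(h_j(K,-\ta)+h_j(K,-\ta-1)\big)&\ge\sum_{2i\le q-1}h_i(\Kb,-a).
\end{align*}
\end{conjecture}

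Our two theorems decide this conjecture and identify the inequality that does hold.

\begin{theorem}\label{main}
For every doubly periodic knot $K$ and all $a,q\in\Z$,
\begin{align}
\sum_{j\ge q}\big(h_j(K,\ta)+h_{j+1}(K,\ta+1)\big)&\ge\sum_{2i\ge q+w_-}h_i(\Kb,a),\label{first}\\
\sum_{j\le q}\big(h_j(K,-\ta)+h_{j-1}(K,-\ta-1)\big)&\ge\sum_{2i\le q-w_-}h_i(\Kb,-a).\label{second}
\end{align}
In particular, Conjecture \ref{conj} holds whenever $w_-\le1$. This includes every closed braid about the axis.
\end{theorem}

The term $w_-$ is the best possible.

\begin{theorem}\label{sharp}
For every odd $\lambda\ge1$ and every $d\ge0$ there is an alternating doubly periodic knot $K_{\lambda,d}$ with unknotted quotient, linking number $\lambda$ and $w_-=d$, which has the following properties.
\begin{itemize}
\item Inequality \eqref{first} fails for $K_{\lambda,d}$ if $w_-$ is replaced by $w_--1$.
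\item If $d\ge3$, then $K_{\lambda,d}$ is a counterexample to Conjecture \ref{conj}.
\item If $d\ge2$, then $K_{\lambda,d}$ is a counterexample to the signature bound $|\sigma(K)-2\sigma(\Kb)|\le\lambda+1$ conjectured in \cite[Conjecture 3]{Boyle}.
\end{itemize}
\end{theorem}

So no shift in $q$ depending only on $\lambda$ and $\Kb$ can repair Conjecture \ref{conj}. We do not know whether its inequalities always hold in the borderline case $w_-=2$.

Theorem \ref{main} also constrains homological thickness, which \eqref{ungraded} cannot detect. Let $\mathrm{th}(K)$ be the difference between the largest and smallest values of $i-a$ for which $h_i(K,a)\ne0$.

\begin{corollary}\label{thick}
Every doubly periodic knot satisfies $\mathrm{th}(K)\ge2\,\mathrm{th}(\Kb)-w+1$.
\end{corollary}

\subsection{Background}
The localization theorems of Seidel--Smith \cite{SS} and Large \cite{Large} compare the Floer homology of a symplectic manifold carrying an involution with that of its fixed set. Hendricks \cite{Hen} applied the first of these to doubly periodic knots. Hendricks--Lipshitz--Sarkar \cite[Theorem 1.16]{HLS} refined her result to the spectral sequence behind \eqref{ungraded}. Localization has since been carried out for strongly invertible knots \cite{Par}, for freely $2$-periodic knots \cite{BP}, for actions of odd prime order \cite{BLM}, and for symplectic Khovanov--Rozansky homology \cite{AHM}. In these arguments one inverts a variable $\theta$ of nonzero homological degree, and the homological grading is lost at that step. Boyle checked Conjecture \ref{conj} on many torus knots and on more than $500$ random examples \cite[Section 5]{Boyle}. To our knowledge, neither a counterexample nor a general filtered inequality was known.

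Our starting point is Parikh's use of a singular knot whose double point lies on the axis \cite[Theorem 1.2 and Appendix A]{Par}. Its Floer homology localizes to that of the quotient knot. Moreover, its chain complex appears inside the complexes of both of its periodic resolutions, as the span of the generators containing one fixed point of the Heegaard surface. In the quotient, these two resolutions differ by moving a strand through the axis. Parikh uses this observation to compute an Alexander grading shift. We use it $w$ times in succession, and keep track of Maslov gradings before $\theta$ is inverted. The argument has three steps.
\begin{enumerate}
\item Start from a symmetric grid diagram for two split copies of $\Kb$. Here each homology class of $\Kb$ in Maslov grading $i$ has an explicit equivariant square in grading $2i$.
\item Move the $w$ strands through the axis one at a time, passing through a singular link at each stage.
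\item Show that each move is an isomorphism after localization. A positive strand preserves the Maslov grading, and a negative strand lowers it by one.
\end{enumerate}
The proof is combinatorial and does not assume a localization theorem. Letting $q\to-\infty$ in \eqref{first} reproves \eqref{ungraded}.

Several other ingredients have precedents. Splitting a grid complex at a vertex comes from the skein exact sequences of \cite{OScube,OSS}. Axis-moving maps were introduced in Khovanov homology by Lipshitz--Sarkar \cite{LS}. Comparison with a tensor square is the strategy of Seidel \cite{Seidel} and of Lipshitz--Treumann \cite{LT}. Reading off the gradings of $\theta$-towers is how $q_\tau$ \cite{HLS} and $s_\tau$ \cite{Par} are defined.

\subsection*{Organization}
Section \ref{background} reviews grid homology and complexes with an involution. Section \ref{diagrams} constructs the equivariant grid diagrams. In Section \ref{proofs} we prove Theorem \ref{main} and Corollary \ref{thick}, assuming two propositions. Section \ref{examples} contains examples and the proof of Theorem \ref{sharp}. The two propositions are proved in Sections \ref{split} and \ref{moves}.

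\section{Background}\label{background}
\subsection{Grid homology}
The material in this subsection can be found in \cite{MOS,MOST} and \cite[Chapters 4 and 5]{OSS}.

A toroidal grid diagram $\G$ of size $n$ has two sets $\X$ and $\OO$ of marked squares, each meeting every row and every column once. Join $O$ to $X$ in each row and $X$ to $O$ in each column, with vertical segments crossing over horizontal ones. This gives an oriented link diagram.

A \emph{state} is a set of $n$ vertices, one on each horizontal circle and one on each vertical circle. A rectangle $\rho$ \emph{from $\x$ to $\y$} has its NE and SW corners (the \emph{initial} corners) in $\x$ and its other two corners in $\y$, and the two states otherwise agree. It is \emph{empty} if its interior misses $\x$. The complex $GC^-(\G)$ is freely generated by the states over $\F[U_O:O\in\OO]$. Its differential $\partial$ counts empty rectangles disjoint from $\X$, weighted by $\prod_{O\in\rho}U_O$.

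For finite subsets $S,S'$ of the plane, let $\I(S,S')$ be the number of pairs $(s,s')\in S\times S'$ with $s'$ strictly northeast of $s$. In any fundamental domain containing its left and bottom edges,
\begin{equation}\label{maslov}
M_\OO(\x)=\I(\x,\x)-\I(\x,\OO)-\I(\OO,\x)+\I(\OO,\OO)+1 .
\end{equation}
For any rectangle $\rho$ from $\x$ to $\y$,
\begin{equation}\label{relative}
M_\OO(\x)-M_\OO(\y)=1-2|\rho\cap\OO|+2|\x\cap\operatorname{Int}\rho|.
\end{equation}
The function $M_\X$ is defined in the same way using $\X$. We grade the complex by
\[M=M_\OO,\qquad A=\tfrac12(M_\OO-M_\X)-\tfrac{n-1}{2},\]
and each $U_O$ has bidegree $(-2,-1)$. We use this normalization of $A$ for links as well as knots. Up to an additive constant and a sign, $A(\x)$ is the sum of the winding numbers of the planar link diagram about the points of $\x$ \cite[Proposition 4.7.2]{OSS}.

If $\G$ represents a knot $K$, then $GC^-(\G)/U_O$ has homology $\HFKhat(K)$ for any $O\in\OO$. All the variables act in homotopic ways, so for $O'\neq O$ we also have
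\begin{equation}\label{twoblocked}
\dim H_j\big(GC^-(\G)/(U_O,U_{O'}),a\big)=h_j(K,a)+h_{j+1}(K,a+1).
\end{equation}

We will use the proof that $\partial^2=0$ in the following form. Give each square a weight in a commutative $\F$-algebra. For a union $\rho$ of squares, let $t^\rho$ be the product of their weights. Let $D$ count all empty rectangles $\rho$ with weight $t^\rho$. Composites of two rectangles cancel in pairs, except for those filling out a single row or column. Therefore
\begin{equation}\label{square}
D^2=\Big(\sum_{\text{rows }\rho}t^\rho+\sum_{\text{columns }\rho}t^\rho\Big)\cdot\mathrm{Id}.
\end{equation}

\subsection{Complexes with an involution}
A \emph{complex with involution} is a bigraded chain complex $C$ over $\F$ together with a grading-preserving chain map $\tau$ satisfying $\tau^2=1$. We require that $\partial$ have bidegree $(-1,0)$ and that $C$ be finite dimensional in each Alexander grading. Let $\theta$ be a variable of bidegree $(-1,0)$. The Borel complex and the Tate homology of $C$ are
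\[B(C)=\big(C[\theta],\ \partial+\theta(1+\tau)\big),\qquad T(C)=H_*\big(\theta^{-1}B(C)\big).\]

\begin{definition}
Let $r(C;q,a)$ be the dimension of the image of the map $H_*(B(C))\to T(C)$ in Maslov grading $q$ and Alexander grading $a$.
\end{definition}

\begin{lemma}\label{algebra}
Let $C$ and $C'$ be complexes with involution, and let $F\colon B(C)\to B(C')$ be an $\F[\theta]$-linear chain map of bidegree $(k,l)$.
\begin{enumerate}
\item We have $r(C;q,a)\le\sum_{j\ge q}\dim H_j(C,a)$.
\item If $F$ is injective on $T(C)$ in Alexander grading $a$, then $r(C;q,a)\le r(C';q+k,a+l)$.
\item If $(k,l)=(0,0)$ and $F$ is a quasi-isomorphism modulo $\theta$, then $C$ and $C'$ have the same numbers $r$.
\item If $\tau$ freely permutes a homogeneous basis of $C$ in Alexander grading $a$, then $T(C)$ vanishes in that grading.
\end{enumerate}
\end{lemma}
\begin{proof}
In Alexander grading $a$, the group $H_*(B(C))$ is a finitely generated graded $\F[\theta]$-module. It is therefore a sum of cyclic modules, and $r(C;q,a)$ counts the free summands whose generator has Maslov grading at least $q$. The short exact sequence $0\to B(C)\xrightarrow{\theta}B(C)\to C\to0$ embeds $H_*(B(C))/\theta$ in $H_*(C)$. This proves (1). Part (2) is immediate from the definition.

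In (3), $\theta$ acts bijectively on the homology of the cone of $F$. This homology is finitely generated in each Alexander grading, so it vanishes. For (4), filter by the Maslov grading of $C$. The filtration is finite, and the associated graded complex is acyclic because $\ker(1+\tau)=\operatorname{im}(1+\tau)$.
\end{proof}

\section{Equivariant grid diagrams}\label{diagrams}
\subsection{Symmetric grids}
Let $n=2m$. Draw the torus $\R^2/n\Z^2$ as the square $[-m,m]^2$, with horizontal circles $\alpha_k=\{y=k\}$ and vertical circles $\beta_k=\{x=k\}$. The involution $\tau(x,y)=(-x,-y)$ has four fixed points:
\[c=(0,0),\qquad c'=(m,m),\qquad(0,m),\qquad(m,0).\]
The invariant circles $\alpha_0,\alpha_m,\beta_0,\beta_m$ cut the torus into four quadrants. A $\tau$-invariant state meets each of these circles in a fixed point. Hence
\begin{equation}\label{types}
\text{an invariant state contains either }\{c,c'\}\text{ or }\{(0,m),(m,0)\}.
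\end{equation}

A grid diagram $\G$ is \emph{symmetric} if $\tau$ preserves both $\X$ and $\OO$. In that case $\tau$ takes rectangles from $\x$ to $\y$ to rectangles from $\tau\x$ to $\tau\y$. It therefore acts on $GC^-(\G)$, sending $U_O$ to $U_{\tau O}$. By \eqref{relative} it shifts each grading by a constant, which is zero because $\tau^2=1$. For $O\in\OO$ we obtain a complex with involution
\[C(\G,O)=GC^-(\G)/(U_O,U_{\tau O}).\]
Its \emph{basis elements} are the products of a monomial and a state, and they are permuted by $\tau$. We call $O$, $\tau O$ and all the $X$ markings \emph{blocked}.

A vertex $v$ is a \emph{sink} if the squares NE and SW of it contain blocked markings. It is a \emph{source} if the squares NW and SE of it do. A rectangle with an initial corner at $v$ covers the square NE or SW of $v$, and a rectangle with any other corner at $v$ covers the square NW or SE of $v$. So the states containing $v$ span a subcomplex if $v$ is a sink, and a quotient complex if $v$ is a source.

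\begin{definition}
A symmetric grid is \emph{pinched} if there are $X$ markings NE and SW of $c$. For a pinched grid, let $I^-(\G)\subset GC^-(\G)$ and $I(\G,O)\subset C(\G,O)$ be the subcomplexes spanned by the states containing $c$.

For any symmetric grid in which each of $c$ and $c'$ is a sink or a source, let $J(\G,O)$ be the subquotient of $C(\G,O)$ spanned by the states containing both points.
\end{definition}

The complex $I(\G,O)$ plays the role of the complex of a singular link with a double point on the axis; compare \cite[Appendix A]{Par}.

\subsection{Moving a strand through the axis}
Let $v\in\{c,c'\}$. Suppose that the squares NW and SE of $v$ contain blocked markings of the same type, and that the other two squares at $v$ are empty. The \emph{exchange at $v$} moves these two markings to the squares NE and SW of $v$. It produces another symmetric grid, in which $v$ is a sink. Define the \emph{shift} of the exchange to be
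\[(0,\tfrac12)\ \text{ if the markings are $X$'s},\qquad(-1,-\tfrac12)\ \text{ if they are $O$'s}.\]

\begin{lemma}\label{exchange}
Let $\G'$ be obtained from $\G$ by an exchange at $v$.
\begin{enumerate}
\item The identity map identifies the complexes spanned by the states containing $v$ in $\G$ and in $\G'$. Its bidegree is the shift of the exchange.
\item If $\G$ is pinched and $v=c'$, then the projection and the inclusion
\[I(\G,O)\longrightarrow J(\G,O)\cong J(\G',O)\longrightarrow I(\G',O)\]
both induce isomorphisms on Tate homology.
\end{enumerate}
\end{lemma}
\begin{proof}
An empty rectangle between two states containing $v$ has no side on a circle through $v$, and does not have $v$ in its interior. So it covers none of the four squares at $v$, and the two differentials agree.

For the gradings, apply \eqref{maslov} in a fundamental domain with $v$ in its interior. Call two points \emph{comparable} if one is northeast of the other. After the exchange, $v$ becomes comparable to both of the moved markings, and these become comparable to each other. Every other point of the state, and every other marking of the same type, is comparable to as many of the two as before. Thus the Maslov function of that type changes by $-2+1=-1$, while the other Maslov function is unchanged. This proves (1).

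In (2), the kernel of the projection and the cokernel of the inclusion are spanned by states containing $c$ but not $c'$. By \eqref{types}, no such state is invariant. Now apply Lemma \ref{algebra}(4) and the long exact sequence in Tate homology.
\end{proof}

We need one further move. Two adjacent rows may be \emph{commuted}, that is, interchanged, if their horizontal segments have disjoint projections to the $x$-axis. A \emph{symmetric commutation} commutes the rows adjacent along $\alpha_k$ and also those adjacent along $\alpha_{-k}$, for some $2\le k\le m-1$, or does the same with columns. It takes pinched grids to pinched grids.

\subsection{Diagrams for a doubly periodic knot}\label{layout}
Let $K$ be a doubly periodic knot with $w\ge3$. Cut the quotient along a disk realizing $w$. This gives an oriented tangle $\mathcal T$ with $w$ ends on each side. Its closure is $\Kb$, and the closure of $\mathcal T^2$ is $K$. Number the strands at the cut $1,\dots,w$, starting from the axis, and call each one positive or negative according to the sign of its intersection with the disk. Exactly $w_-$ of them are negative. After conjugating $\mathcal T$ by a braid, we may assume that strand $1$ is positive.

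View the knot along the axis, from the side on which positive strands run clockwise. By a Reidemeister II move, we may assume that the two ends of $\mathcal T$ numbered $1$ cross each other just before they leave the tangle, with the incoming end on top. Draw the rest of $\mathcal T$ inside a box.

Now close up a single copy of $\mathcal T$. Join the ends numbered $1$ on the side of the box facing the axis, and remove the resulting kink. For $j\ge2$, join the ends numbered $j$ by an arc around the far side of the box. This is a diagram of $\Kb$. Making it rectilinear gives a grid diagram $G$, of some size $m$, with the following properties (Figure \ref{figure}, left).
\begin{itemize}
\item The arc numbered $1$ turns at an $X$ in the SE corner square of $G$.
\item For $2\le j\le w$, the arc numbered $j$ turns at a marking $p_j$ in the $(j-1)$st row from the top and the $(j-1)$st column from the left. This marking is an $X$ if strand $j$ is positive and an $O$ if it is negative.
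\item The segments at $p_j$ extend to the right and downward, and they have no crossings. As $j$ increases, their right ends move to the left and their lower ends move up.
\end{itemize}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.4]
\begin{scope}
\draw[gray] (-6,-6) rectangle (6,6);
\draw[gray,dashed] (-6,0)--(6,0) (0,-6)--(0,6);
\foreach \t in {0,180}{\begin{scope}[rotate=\t]
\draw[fill=gray!20] (-3.9,1.1) rectangle (-1.1,3.9);
\draw[thick] (-2,3.9)--(-2,5.5)--(-5.5,5.5)--(-5.5,2)--(-3.9,2);
\draw[thick] (-3,3.9)--(-3,4.5)--(-4.5,4.5)--(-4.5,3)--(-3.9,3);
\draw[thick] (-1.8,1.1)--(-1.8,.5)--(-.5,.5)--(-.5,1.8)--(-1.1,1.8);
\fill (-5.5,5.5) circle (.18);\fill (-4.5,4.5) circle (.18);\fill (-.5,.5) circle (.18);
\end{scope}}
\end{scope}
\begin{scope}[xshift=15cm]
\draw[gray] (-6,-6) rectangle (6,6);
\draw[gray,dashed] (-6,0)--(6,0) (0,-6)--(0,6);
\foreach \t in {0,180}{\begin{scope}[rotate=\t]
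\draw[fill=gray!20] (-3.9,1.1) rectangle (-1.1,3.9);
\draw[thick] (-2,3.9)--(-2,4.5)--(4.5,4.5)--(4.5,-2)--(3.9,-2);
\draw[thick] (-3,3.9)--(-3,5.5)--(5.5,5.5)--(5.5,-3)--(3.9,-3);
\draw[thick] (-1.8,1.1)--(-1.8,.5)--(-.75,.5) (-.25,.5)--(.5,.5)--(.5,-1.8)--(1.1,-1.8);
\fill (5.5,5.5) circle (.18);\fill (4.5,4.5) circle (.18);\fill (.5,.5) circle (.18);
\end{scope}}
\end{scope}
\end{tikzpicture}
\caption{The case $w=3$. Left: The split diagram $\G_0$, with $G$ in the NW quadrant. Right: The diagram $\G_w$ for $K$. The dots are the exchanged markings.}\label{figure}
\end{figure}

Let $\G_0=G\cup\tau G$ be the symmetric grid with $G$ in the NW quadrant. Let $\G_1$ be the result of the exchange at $c$; it is pinched. For $2\le j\le w$, define $\G_j$ from $\G_{j-1}$ as follows.
\begin{enumerate}
\item Use symmetric commutations to move the row of $p_j$ to the top and the column of $p_j$ to the far left. No commutations are needed when $j=2$.
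\item Perform the exchange at $c'$.
\end{enumerate}
Step (1) is legal. The rows above that of $p_j$ belong to the strands $2,\dots,j-1$. The segment in each of these rows has already been redirected, so that it begins at its former right end and runs into the NE quadrant. It therefore lies to the right of the horizontal segment at $p_j$. Likewise, the segments in the columns to the left of $p_j$ lie below the vertical segment at $p_j$.

In $\G_w$, the two boxes are joined by $w$ nested pairs of arcs (Figure \ref{figure}, right). The only crossings outside the boxes are the two next to $c$, and these restore the crossing of $\mathcal T$ that we removed. Hence $\G_w$ represents $K$, and its planar diagram has winding number $\pm\lambda$ about $c$.

Finally, call a symmetric grid \emph{connected} if the following graph is a single cycle. Its vertices are the $\tau$-orbits in $\OO$. Each $\tau$-orbit in $\X$ is an edge, joining the orbits of the $O$'s in its row and its column. For $\G_0$ this graph is a cycle because $G$ represents a knot. Exchanges and symmetric commutations do not change the graph, so all of the grids above are connected.

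\section{The filtered inequality}\label{proofs}
\subsection{Two propositions}
The first proposition supplies the equivariant classes. It is proved in Section \ref{split}.

\begin{proposition}\label{base}
Let $G$ be a grid diagram for a knot $\Kb$, let $\G_0=G\cup\tau G$ with $G$ in the NW quadrant, and let $O$ be an $O$ marking of $G$. Suppose that the NW and SE corner squares of $G$ contain blocked markings. Then, for all $a$ and $q$,
\[r\big(J(\G_0,O);q,2a-\tfrac12\big)\ge\sum_{2i\ge q}h_i(\Kb,a).\]
\end{proposition}

The second allows us to prepare for each exchange. It is proved in Section \ref{moves}.

\begin{proposition}\label{invariance}
Let $\G$ be a connected pinched grid. The numbers $r(I(\G,O);q,a)$ do not depend on $O$, and they are unchanged by symmetric commutations.
\end{proposition}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{thick}}
\begin{proof}[Proof of Theorem \ref{main}]
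We first prove \eqref{first}. If $w=1$, then $K=\Kb\#\Kb$ and $\ta=2a$. The K\"unneth formula \cite{OSknots} gives $h_{2i}(K,2a)\ge h_i(\Kb,a)^2$, which suffices.

Now suppose that $w\ge3$, and use the diagrams of Section \ref{layout}. Let $n_j$ be the number of negative strands among $1,\dots,j$, and put $\lambda_j=j-2n_j$. The shifts of the first $j$ exchanges add up to $(-n_j,\lambda_j/2)$. We claim that for $2\le j\le w$ and every choice of $O$,
\begin{equation}\label{induction}
r\Big(I(\G_j,O);\,q-n_j,\ 2a+\frac{\lambda_j-1}{2}\Big)\ge\sum_{2i\ge q}h_i(\Kb,a).
\end{equation}
By Proposition \ref{invariance}, it is enough to check this for one $O$ at each stage.

For $j=2$, choose $O$ so that $p_2$ is blocked. Lemma \ref{exchange} identifies $J(\G_0,O)$ with $J(\G_2,O)$, up to the two shifts. It also shows that the inclusion of the latter in $I(\G_2,O)$ is an isomorphism on Tate homology. So \eqref{induction} follows from Proposition \ref{base} and Lemma \ref{algebra}(2).

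For the inductive step, Proposition \ref{invariance} lets us perform the commutations and then choose $O$ so that $p_j$ is blocked. Lemmas \ref{exchange} and \ref{algebra}(2) then carry the inequality across the exchange. This proves the claim. Since $n_w=w_-$ and $\lambda_w=\lambda$, replacing $q$ by $q+w_-$ gives
\begin{equation}\label{singular}
r\big(I(\G_w,O);q,\ta\big)\ge\sum_{2i\ge q+w_-}h_i(\Kb,a).
\end{equation}

It remains to pass from $I(\G_w,O)$ to $C(\G_w,O)$. We may assume that the right side of \eqref{singular} is nonzero. By Lemma \ref{algebra}(4), some invariant basis element containing $c$ then has Alexander grading $\ta$.

Consider the Alexander grading of an arbitrary invariant basis element. Its monomial has even degree. The winding number function of the planar diagram is $\tau$-invariant, so the points of the state not fixed by $\tau$ contribute an even total. The winding number is zero at $c'$, $(0,m)$ and $(m,0)$, and it is odd at $c$. Hence the two kinds of invariant basis element in \eqref{types} lie in Alexander gradings of opposite parity.

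It follows that $\tau$ freely permutes the basis of $C(\G_w,O)/I(\G_w,O)$ in Alexander grading $\ta$. So the inclusion is an isomorphism on Tate homology in that grading. By Lemma \ref{algebra}(1) and (2), and by \eqref{twoblocked},
\[r\big(I(\G_w,O);q,\ta\big)\le r\big(C(\G_w,O);q,\ta\big)\le\sum_{j\ge q}\big(h_j(K,\ta)+h_{j+1}(K,\ta+1)\big).\]
Together with \eqref{singular}, this proves \eqref{first}.

The mirror $K^*$ is doubly periodic, has the mirror of $\Kb$ as its quotient, and has the same $\lambda$ and $w$. Since $h_i(K^*,a)=h_{-i}(K,-a)$ \cite{OSknots}, inequality \eqref{second} is \eqref{first} applied to $K^*$.

Finally, the left sides of \eqref{first} and \eqref{second} are at most those in Conjecture \ref{conj}. When $w_-\le1$, their right sides are at least those in Conjecture \ref{conj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thick}]
Suppose that $h_i(\Kb,a)\neq0$, and apply \eqref{first} with $q=2i-w_-$. We find that $\HFKhat(K)$ is nonzero in some bigrading with
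\[M-A\ge2i-w_--\ta=2(i-a)-\frac{w-1}{2}.\]
Applying this to the mirror gives a bigrading with $M-A\le2(i-a)+\frac{w-1}{2}$. Take $i-a$ maximal in the first statement and minimal in the second.
\end{proof}

\section{Examples}\label{examples}
\subsection{A closed braid}
Let $K=T(3,4)$ be the closure of $(\sigma_1\sigma_2)^4$. The quotient is the right-handed trefoil, and $w=\lambda=3$. Writing $\F_{(M,A)}$ for a generator in bigrading $(M,A)$,
\begin{align*}
\HFKhat(\Kb)&=\F_{(0,1)}\oplus\F_{(-1,0)}\oplus\F_{(-2,-1)},\\
\HFKhat(K)&=\F_{(0,3)}\oplus\F_{(-1,2)}\oplus\F_{(-2,0)}\oplus\F_{(-5,-2)}\oplus\F_{(-6,-3)}.
\end{align*}
Equality holds in \eqref{first} for $(a,q)=(1,0)$ and for $(a,q)=(0,-2)$. In the second case, the only contribution on the left comes from the term $h_{j+1}(K,\ta+1)$.

\subsection{Two-bridge knots with unknotted quotient}
\begin{proof}[Proof of Theorem \ref{sharp}]
Let $K=K_{\lambda,d}$ be the plat closure of the four-strand braid
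\[\sigma_2^{\lambda}\,\big(\sigma_1^{-1}\sigma_3^{-1}\sigma_2\big)^{2d},\]
drawn vertically, with caps and cups joining positions $1,2$ and positions $3,4$. The diagram is alternating. It is invariant under the rotation $\tau$ about the vertical line between positions $2$ and $3$. This rotation interchanges the two caps, so the quotient has a single local maximum and is the unknot.

Orient the quotient and lift the orientation. The strands in positions $2$ and $3$ are interchanged by $\tau$, so they are parallel. The strands in positions $1,2$ are antiparallel, as are those in positions $3,4$. Thus every crossing is positive.

Consider the half-plane bounded by the axis that is perpendicular to the page. It projects homeomorphically to a disk in the quotient, and it meets $K$ once at each $\sigma_2$ crossing. Each factor $\sigma_1^{-1}\sigma_3^{-1}$ reverses the direction of the two middle strands. The intersection signs are therefore $\lambda$ plus signs, followed by $2d$ signs that alternate, beginning with a minus. So the linking number is $\lambda$, and $w_-\le d$. Since $\lambda$ is odd, $K$ is indeed a knot.

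The diagram has $\lambda+6d$ crossings and $4d+2$ Seifert circles. By the signature formula for alternating diagrams \cite{Tra}, a positive alternating knot diagram with $N$ crossings and $s$ Seifert circles has signature $s-N-1$. Hence
\[\sigma(K)=-(\lambda+2d-1).\]
For an alternating knot, $\HFKhat$ in Alexander grading $b$ is supported in Maslov grading $b+\sigma/2$ \cite[Theorem 1.3]{OSalt}. Take $a=0$, so that $\ta=\frac{\lambda-1}{2}$. Then
\[h_j(K,\ta)=0=h_{j+1}(K,\ta+1)\quad\text{for all }j\ne-d,\qquad\text{while}\quad h_0(\Kb,0)=1.\]

It follows that the left side of \eqref{first} vanishes for $q=1-d$. Its right side would equal $1$ if $w_-$ were any integer less than $d$. This shows both that $w_-=d$ and that $w_-$ cannot be replaced by $w_--1$.

Next take $q=-1$ in the first inequality of Conjecture \ref{conj}. The right side is $1$. The groups on the left are supported in Maslov gradings $-d$ and $1-d$, so the left side is $0$ when $d\ge3$.

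Lastly, $|\sigma(K)-2\sigma(\Kb)|=\lambda+2d-1$, and this exceeds $\lambda+1$ when $d\ge2$.
\end{proof}

\begin{remark}
The first counterexample to Conjecture \ref{conj} in this family is $K_{1,3}$, which has wrapping number $7$. The random examples of \cite{Boyle} were built from tangles on five strands.
\end{remark}

\section{The split diagram}\label{split}
In this section we prove Proposition \ref{base}. Write $J=J(\G_0,O)$, and regard $C=GC^-(G)/U_O$ as a complex over $\F$. Its homology is $\HFKhat(\Kb)$. All tensor products are over $\F$.

The four corners of $G$ form a single vertex $e$ of the torus on which $G$ lives. The squares NW and SE of $e$ are blocked. So a rectangle that contributes to the differential of $C$ and contains $e$ must have $e$ as its SW or NE corner. Let $P$ be spanned by the basis elements containing $e$, and $Q$ by the others. Then
\[C=P\oplus Q,\qquad\partial=\partial_P+\partial_Q+f+g.\]
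Here $\partial_P$ and $\partial_Q$ count rectangles missing $e$, and $f,g\colon P\to Q$ count rectangles having $e$ as their SW and NE corner respectively. Both $f$ and $g$ are chain maps. To see this for $f$, multiply the weight of the square NE of $e$ by a new variable and take the linear term in \eqref{square}. For $g$, use the square SW of $e$.

A state of $J$ consists of $c$, $c'$ and points in the interiors of the four quadrants. If it has $k$ points in the NE quadrant, then it has $k$ points in the SW quadrant.

A rectangle changes $k$ exactly when its corners lie in four different quadrants. It then has exactly one fixed point of $\tau$ in its interior. If it is empty, this point is $(0,m)$ or $(m,0)$. In either case the initial corners lie in the NW and SE quadrants, so $k$ increases by one. Thus the states with $k\ge2$ span a $\tau$-invariant subcomplex $J_{\ge2}$.

\begin{lemma}\label{acyclic}
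The complex $J_{\ge2}$ is acyclic.
\end{lemma}
\begin{proof}
Work in one Alexander grading. Call two basis elements \emph{equivalent} if they have the same monomial and the same points in the NW and SE quadrants. Call a rectangle \emph{idle} if it lies inside the NE or SW quadrant. These two quadrants contain no markings. Idle rectangles preserve equivalence classes, and the states of equivalent elements are connected by a domain supported in these two quadrants.

We claim that there is no cyclic sequence of classes in which each is joined to the next by a rectangle of the differential that is not idle. Suppose there were. Exponents of monomials never decrease, so none of these rectangles contains a marking. Adding the rectangles and the connecting domains gives a domain from a state to itself. It has multiplicity zero at all markings, and it is nonnegative and not identically zero on the union of the NW and SE quadrants.

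A domain from a state to itself has multiplicity $a_i+b_j$ in column $i$ and row $j$, for some integers $a_i$ and $b_j$. Since $G$ represents a knot, any two of its rows or columns are connected by a chain of markings. So a domain of this form that vanishes at the markings of $G$ vanishes on the whole NW quadrant. The same holds for the SE quadrant. This contradiction proves the claim.

We may therefore order the classes so that rectangles that are not idle strictly decrease the class. In the associated graded complex, each class spans a copy of $N_k\otimes N_k$. Here $N_k$ is generated by the $k\times k$ permutation matrices, with differential counting empty planar rectangles.

It remains to see that $N_k$ is acyclic for $k\ge2$, a fact familiar from the strands algebras of \cite{LOT}. Filter $N_k$ lexicographically by the heights of the points in columns $k,k-1,\dots,3$. In every rectangle the right-hand point moves down. So the only rectangles preserving the filtration are those between columns $1$ and $2$. These are always empty, and they cancel the generators in pairs.
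\end{proof}

By Lemmas \ref{acyclic} and \ref{algebra}(3), we may replace $J$ by $E=J/J_{\ge2}$.

\begin{lemma}\label{model}
There is an isomorphism $E\cong(P\otimes P)\oplus(Q\otimes Q)$ under which $\tau$ interchanges the tensor factors. The differential is the sum of the two tensor product differentials and the map $f\otimes f+g\otimes g$. The bigrading of $E$ is the tensor product bigrading plus $(0,-\frac12)$ on $P\otimes P$, and plus $(1,-\frac12)$ on $Q\otimes Q$.
\end{lemma}
\begin{proof}
Let $\pi$ be the map from the torus of $\G_0$ to the torus of $G$ that collapses the right half horizontally and the lower half vertically. It is the identity on the interior of the NW quadrant, and $\pi^{-1}(e)$ is the closed SE quadrant. For a state $\x$ of $E$, set
\[\x_1=\pi(\x)\ \text{ if }k=0,\qquad\x_1=\pi(\x)\setminus\{e\}\ \text{ if }k=1,\]
and let $\x_2=(\tau\x)_1$. When $k=1$, the state $\x_1$ records the row of the NE point and the column of the SW point, and $\x_2$ records their other two coordinates. So $\x\mapsto\x_1\otimes\x_2$, together with the evident splitting of monomials, identifies the part of $E$ with $k=0$ with $P\otimes P$. It identifies the part with $k=1$ with $Q\otimes Q$. Under this identification $\tau$ interchanges the factors.

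\emph{Rectangles preserving $k$.} Since $k\le1$, exactly one of the NW and SE quadrants contains an initial corner of such a rectangle $\rho$. By symmetry, suppose it is the NW quadrant. Then $\rho$ avoids $c$ and $c'$ if and only if it avoids the closed SE quadrant, that is, if and only if $\pi(\rho)$ misses $e$. Conversely, each rectangle starting at $\x_1$ and missing $e$ has a unique such lift. The rectangles $\rho$ and $\pi(\rho)$ contain the same markings, one is empty if and only if the other is, and $\rho$ does not change $\x_2$. These rectangles therefore give $\partial_P\otimes1$ and $\partial_Q\otimes1$.

\emph{Rectangles from $k=0$ to $k=1$.} Such a rectangle meets the NE and SW quadrants in regions with no markings and no points of $\x$. If it surrounds $(0,m)$, then its part in the NW quadrant is a rectangle starting at $\x_1$ with NE corner $e$. The $\tau$-image of its part in the SE quadrant is a rectangle of the same kind starting at $\x_2$. Every such pair arises exactly once, so these rectangles give $g\otimes g$. In the same way, the rectangles surrounding $(m,0)$ give $f\otimes f$.

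\emph{Gradings.} Suppose that a state contains the corner of the fundamental domain, and let $\x^\circ$ be its set of remaining points. The corner point contributes $-1$ to \eqref{maslov}, so
\[M_\OO(\x)=\I(\x^\circ,\x^\circ)-\I(\x^\circ,\OO)-\I(\OO,\x^\circ)+\I(\OO,\OO).\]
Apply this to $\x$, $\x_1$ and $\x_2$ when $k=0$. Nothing in the NW quadrant is comparable to anything in the SE quadrant, and $c$ is comparable to nothing in either. Hence $M_\OO(\x)=M_\OO(\x_1)+M_\OO(\x_2)$, and similarly for $M_\X$. The normalizing constants in $A$ contribute $(m-1)-\frac{2m-1}{2}=-\frac12$.

Every state with $k=1$ is the target of a rectangle surrounding $(0,m)$, possibly nonempty, that starts at a state with $k=0$. Its markings and interior points are divided between two rectangles in $G$. Applying \eqref{relative} to all three rectangles gives $M_\OO(\x)=M_\OO(\x_1)+M_\OO(\x_2)+1$, and again the same holds for $M_\X$.
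\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
Let $z=u+v$ be a cycle in $C$ of bigrading $(i,a)$, where $u\in P$ and $v\in Q$. Thus $\partial_Pu=0$ and $\partial_Qv=(f+g)u$. Define
\[Z(z)=u\otimes u+v\otimes fu+gu\otimes v+\theta\,v\otimes v\in B(E).\]
By Lemma \ref{model}, this element is homogeneous of bigrading $(2i,2a-\frac12)$. It is a cycle, because in $E$ we have
\begin{align*}
\partial(u\otimes u)&=fu\otimes fu+gu\otimes gu=\partial(v\otimes fu+gu\otimes v),\\
(1+\tau)(v\otimes fu+gu\otimes v)&=v\otimes\partial_Qv+\partial_Qv\otimes v=\partial(v\otimes v).
\end{align*}

Dually, let $\zeta\colon C\to\F$ be a cocycle, with restrictions $\mu$ to $P$ and $\nu$ to $Q$. Thus $\nu\partial_Q=0$ and $\mu\partial_P=\nu f+\nu g$. Define an $\F[\theta]$-linear map $Y(\zeta)\colon B(E)\to\F[\theta]$ by
\[Y(\zeta)=\begin{cases}\mu\otimes\nu f+\nu g\otimes\mu+\theta\,\mu\otimes\mu&\text{on }P\otimes P,\\ \nu\otimes\nu&\text{on }Q\otimes Q.\end{cases}\]
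The transposes of the two identities above show that $Y(\zeta)$ vanishes on boundaries. Since $(\nu f+\nu g)(u)=\mu(\partial_Pu)=0$, we find
\[Y(\zeta)\big(Z(z)\big)=\zeta(z)\cdot(\nu f+\nu g)(u)+\theta\big(\mu(u)^2+\nu(v)^2\big)=\theta\,\zeta(z).\]

Choose homogeneous cycles $z_1,z_2,\dots$ representing a basis of $\HFKhat(\Kb)$ in Alexander grading $a$, and cocycles dual to them. The last formula shows that the classes $Z(z_l)$ are linearly independent over $\F[\theta,\theta^{-1}]$ in $T(E)$. If $z_l$ has Maslov grading $i$ and $2i\ge q$, then $\theta^{2i-q}Z(z_l)$ is a cycle of $B(E)$ in Maslov grading $q$. Counting these cycles proves the proposition.
\end{proof}

\section{Equivariant commutations and change of basepoint}\label{moves}
In this section we prove Proposition \ref{invariance}. Each of its two assertions involves performing a standard equivalence at two places that are interchanged by $\tau$. The two equivalences commute only up to homotopy, which the next lemma accounts for.

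\begin{lemma}\label{twoplaces}
Let $C_{ab}$, for $a,b\in\{0,1\}$, be bigraded complexes that are finite dimensional in each Alexander grading. Let $\tau\colon C_{ab}\to C_{ba}$ be bigraded chain isomorphisms with $\tau^2=1$. Let $\Phi\colon C_{0b}\to C_{1b}$ be bigraded quasi-isomorphisms, and put $\Phi'=\tau\Phi\tau$. Suppose that there is a map $H\colon C_{00}\to C_{11}$ with
\[\Phi\Phi'+\Phi'\Phi=\partial H+H\partial,\qquad\tau H=H\tau.\]
Then $C_{00}$ and $C_{11}$ have the same numbers $r$.
\end{lemma}
\begin{proof}
Replacing $H$ by one of its homogeneous components, we may assume that it has bidegree $(1,0)$. We have
\[\tau\Phi\Phi'+\Phi\Phi'\tau=(\Phi'\Phi+\Phi\Phi')\tau=\partial(H\tau)+(H\tau)\partial,\]
and $H\tau$ commutes with $\tau$. So $\Phi\Phi'+\theta H\tau$ is a chain map $B(C_{00})\to B(C_{11})$ of bidegree $(0,0)$. Now apply Lemma \ref{algebra}(3).
\end{proof}

\subsection{Change of basepoint}
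\begin{lemma}\label{basepoint}
If $\G$ is connected and pinched, then $r(I(\G,O);q,a)$ does not depend on $O$.
\end{lemma}
\begin{proof}
The cycle defined in Section \ref{layout} remains connected when we delete the edge given by the two $X$'s at $c$. It therefore suffices to compare the markings $O_0$ and $O_1$ in the row and the column of an $X$ that is not adjacent to $c$.

In \eqref{square}, give this $X$ the weight $s$ and its $\tau$-image the weight $s'$. Give the other $X$'s weight $0$, each $O$ the weight $U_O$, and unmarked squares weight $1$. Then
\[D=\partial+s\eta+s'\eta'+ss'\eta_2,\qquad D^2=s(U_{O_0}+U_{O_1})+s'(U_{\tau O_0}+U_{\tau O_1}).\]
Comparing coefficients gives
\[\partial\eta+\eta\partial=U_{O_0}+U_{O_1},\qquad\eta\eta'+\eta'\eta=\partial\eta_2+\eta_2\partial.\]
We also have $\eta'=\tau\eta\tau$, and $\eta_2$ commutes with $\tau$. All of these maps preserve $I^-(\G)$, since their rectangles avoid the $X$'s at $c$.

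Let $\xi$ and $\xi'$ be variables of bidegree $(-1,-1)$, interchanged by $\tau$. Write $\iota$ and $\iota'$ for differentiation with respect to them. Form the Koszul complexes
\[C_{ab}=\Big(I^-(\G)\otimes\F[\xi,\xi']/(\xi^2,\xi'^2),\ \ \partial+U_{O_a}\iota+U_{\tau O_b}\iota'\Big).\]
Since $I^-(\G)$ is free over the polynomial ring, the projection $C_{aa}\to I(\G,O_a)$ is an equivariant quasi-isomorphism. The map $\Phi=1+\eta\iota$ is a bigraded chain isomorphism $C_{0b}\to C_{1b}$, and
\[\Phi\Phi'+\Phi'\Phi=(\eta\eta'+\eta'\eta)\,\iota\iota'.\]
So Lemma \ref{twoplaces} applies with $H=\eta_2\iota\iota'$.
\end{proof}

\subsection{Commutations}
We first recall the usual commutation map \cite[Section 3.1]{MOST}, \cite[Section 5.1]{OSS}. Suppose that two grids differ by commuting the rows adjacent along $\alpha_k$. Draw them on one torus, with the second obtained by replacing $\alpha_k$ by a curve $\gamma$ that meets it in two points.

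For one of these points, $b$, the count of empty pentagons with a vertex at $b$ is a bigraded homotopy equivalence $\Phi$ between the two complexes $GC^-$. The pentagons are required to avoid $\X$ and are weighted by the variables $U_O$. The homotopy inverse counts pentagons at the other point, and the homotopies count hexagons. All of these polygons avoid $\X$, and all of the maps are linear over the polynomial ring.

Straightening the bent side identifies the empty pentagons from $\x$ to $\y$ with the empty rectangles from $\x$ to $\y$ having a side on $\alpha_k$ through $b$. A pentagon contains the same markings as its rectangle, with one exception. Along the part of that side between $b$ and the corner belonging to $\y$, the markings of the two commuted rows are interchanged.

\begin{lemma}\label{commutation}
A symmetric commutation of a pinched grid $\G$ does not change $r(I(\G,O);q,a)$.
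\end{lemma}
\begin{proof}
Reflection in the diagonal commutes with $\tau$ and interchanges rows with columns. It preserves pinched grids and the initial corners of rectangles. So we need only consider rows.

Let $\G_{00}=\G$. Let $\G_{10}$, $\G_{01}$ and $\G_{11}$ be the results of commuting along $\alpha_k$, along $\alpha_{-k}$, and along both. In all four grids, the $X$'s at $c$ lie outside the commuted rows. Let $C_{ab}$ be the subcomplex of $GC^-(\G_{ab})/(U_O,U_{\tau O})$ spanned by the states containing $c$. A polygon with an initial corner at $c$ covers an $X$. Therefore $\Phi$, its homotopy inverse and the homotopies all preserve these subcomplexes, and $\Phi\colon C_{0b}\to C_{1b}$ is a quasi-isomorphism. It remains to construct the homotopy $H$ of Lemma \ref{twoplaces}.

Give each marking $p$ its own variable $t_p$. Let $p_1,p_2$ be the markings of $\G$ in the row just below $\alpha_k$, and $p_3,p_4$ those in the row just above it. Let $R$ be the quotient of $\F[t_p]$ by the two relations
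\[t_{p_1}t_{p_2}=t_{p_3}t_{p_4},\qquad t_{\tau p_1}t_{\tau p_2}=t_{\tau p_3}t_{\tau p_4}.\]
This ring is a domain, so it embeds in the ring $R'$ obtained by inverting all the variables. Each side of each relation contains an $X$. Hence setting $t_X=0$ and $t_O=U_O$ defines a homomorphism out of $R$.

For a state $\x$, follow $\alpha_k$ to the right from $b$ until reaching the point of $\x$ on it. Record a factor $t_p$ on passing over $p\in\{p_1,p_2\}$, and a factor $t_p^{-1}$ on passing under $p\in\{p_3,p_4\}$. Let $\Lambda(\x)\in R'$ be the product of these factors. The product over the whole circle is $1$. Regard $\Lambda$ as a diagonal operator, and set $\Lambda'=\tau\Lambda\tau$.

Consider a rectangle from $\x$ to $\y$. If its bottom side lies on $\alpha_k$, then it moves the point on $\alpha_k$ to the right. If its top side lies on $\alpha_k$, then it moves that point to the left. In both cases, commuting the two rows multiplies its weight by $\Lambda(\y)/\Lambda(\x)$. The same holds trivially for all other rectangles. If the side on $\alpha_k$ passes through $b$, then the weight of the corresponding pentagon is the weight of the rectangle times $\Lambda(\y)$.

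Let $D$ count all empty rectangles in $\G$, with weights in $R$. Let $D_1$, $D_2$ and $D_{12}$ count those having a side through $b$, a side through $\tau b$, and both, respectively. By the previous paragraph, the weighted rectangle count in $\G_{11}$ is $\Lambda\Lambda'D(\Lambda\Lambda')^{-1}$. Similarly, the two composites of weighted pentagon counts from $\G_{00}$ to $\G_{11}$ are
\begin{align*}
\Phi\Phi'&=(\Lambda\Lambda'D_1\Lambda'^{-1})(\Lambda'D_2)=\Lambda\Lambda'D_1D_2,\\
\Phi'\Phi&=(\Lambda\Lambda'D_2\Lambda^{-1})(\Lambda D_1)=\Lambda\Lambda'D_2D_1.
\end{align*}

Now adjoin variables $\epsilon_1,\epsilon_2$ with $\epsilon_1^2=\epsilon_2^2=0$. Multiply the weights of the two squares adjacent to $b$ by $1+\epsilon_1$, and those of the two squares adjacent to $\tau b$ by $1+\epsilon_2$. A rectangle covers exactly one of the two squares at $b$ precisely when it has a side through $b$. Since $(1+\epsilon_1)^2=1$, the rectangle count becomes
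\[D+\epsilon_1D_1+\epsilon_2D_2+\epsilon_1\epsilon_2D_{12}.\]
The right side of \eqref{square} does not involve $\epsilon_1$ or $\epsilon_2$. Indeed, the column through $b$ acquires the factor $(1+\epsilon_1)^2=1$, and the two rows at $b$ have equal weights and cancel. The same is true at $\tau b$. Taking the coefficient of $\epsilon_1\epsilon_2$ gives
\[D_1D_2+D_2D_1=DD_{12}+D_{12}D.\]

Set $H=\Lambda\Lambda'D_{12}$. Multiplying the last identity by $\Lambda\Lambda'$ gives
\[\Phi\Phi'+\Phi'\Phi=\big(\Lambda\Lambda'D(\Lambda\Lambda')^{-1}\big)H+HD,\]
and $H$ commutes with $\tau$. Each term of $H$ is the weight of a rectangle, with markings interchanged along parts of its top and bottom sides. These interchanges take place in different pairs of rows, so the term is a monomial with nonnegative exponents. Thus the identity holds over $R$.

We may therefore set $t_X=0$ and $t_O=U_O$, and then $U_O=U_{\tau O}=0$ for the two blocked $O$'s. After this specialization, the rectangles counted by $H$ avoid the $X$'s at $c$. So $H$ maps $C_{00}$ to $C_{11}$, and Lemma \ref{twoplaces} completes the proof.
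\end{proof}

Lemmas \ref{basepoint} and \ref{commutation} together prove Proposition \ref{invariance}. This completes the proof of Theorem \ref{main}.

\end{document}
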